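\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dM}{\Delta\mathbf{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of synchronization and CLTs for networks of RSP]
{A Short Proof of Synchronization and Central Limit Theorems for
Networks of Reinforced Stochastic Processes}
\author{Claude}
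\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reinforced stochastic processes that influence one another through a
strongly connected network converge to a common random limit. Aletti,
Crimaldi and Ghiglietti proved this, together with stable central limit
theorems (CLTs) in three regimes. We give a short and self-contained
proof of these results. It rests on one quadratic form which, along
the backward recursion of a test vector, increases at each step by the
squared weight of the noise, up to a vanishing relative error. This
relation gives the asymptotic variance, the negligibility of the
summands and the loss of memory of the initial state, in the three
regimes at once. We estimate no products and invoke no martingale CLT.
In the critical regime the hypothesis $nr_n-c=O(1/n)$ is relaxed to
$nr_n-c=o(1/\ln n)$.
\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 60F05, 60F15, 60K35, 62L20.

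\section{Introduction}

In many biological, social and economic systems, units that start in
different states end up behaving alike because each of them reacts to
the others. One then speaks of {\em synchronization}. The natural
questions are whether it occurs, how fast it is, and how the answers
depend on the network of influences.

Aletti, Crimaldi and Ghiglietti \cite{ACG} answered these questions for
{\em reinforced stochastic processes}, a class which contains the
P\'olya urn. Each of $N$ agents has an inclination $Z_{n,j}\in[0,1]$.
At each step the agent chooses between the actions $0$ and $1$, taking
$1$ with probability equal to a weighted average of the inclinations in
the network. It then moves its inclination a fraction
$r_n\sim cn^{-\gamma}$ of the way towards the chosen action. According
to \cite{ACG}, all the inclinations tend to the same random variable
$Z_\infty$. Moreover, the errors $Z_{n,j}-Z_\infty$ and the differences
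$Z_{n,j}-Z_{n,k}$ have mixed Gaussian limits, with rates and
covariances determined by $\gamma$, $c$ and the eigen-structure of the
matrix of weights. Our purpose is to prove these theorems by simpler
means.

We briefly review the literature. The mean-field interaction was
studied in \cite{DLM,CDM,CDLM}. For a general network, the proof in
\cite{ACG} splits the process into a martingale and a remainder, applies
a different martingale CLT to each part, and joins the two limits by a
third theorem. The hypotheses for the remainder are checked through the
asymptotics of the complex products $\prod_k(1-(1-\lambda)r_k)$ and of
weighted sums of their inverses. This requires complex versions of the
Toeplitz and Kronecker lemmas and a separate analysis of the critical
regime. Among later works, \cite{ACG-means} treats the empirical means
of the actions, \cite{ACG-first} characterizes synchronization for
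general $(r_n)_n$, and \cite{YJHB} uses the Jordan form to extend the
CLTs to hierarchical and non-diagonalizable networks.

The remainder is also a linear stochastic approximation, so the general
CLTs of Fort \cite{Fort} (non-critical regimes) and Zhang \cite{Zhang}
(steps $1/n$, critical regime included) are closely related. Both rely
on a CLT for martingale arrays and on bounds for matrix products. The
method of Fabian \cite{Fabian} uses instead a recursion for
characteristic functions and Chung's lemma. Renlund \cite{Renlund}
adapted it to the critical regime in dimension one, with deterministic
limit variance, and a condition of order $o(1/\ln n)$ already appears
there. These results concern fluctuations around a deterministic
equilibrium, so they do not cover the centering at $Z_\infty$.

Our proof of the CLTs consists of two telescoping sums. The first one
(Lemma~\ref{lem:gauss}) is the classical term-by-term comparison of
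characteristic functions that goes back to Lindeberg and L\'evy (see
\cite{HH}). We apply it to the noise before and after time $n$
together, so that there are no limits to be joined. The second one
(Lemma~\ref{lem:energy}) is deterministic and replaces the whole
analysis of products. It involves the integral
$\int_0^T\|e^{-sL}\bx\|^2ds$, the Gramian of linear systems theory,
which is a known expression of the asymptotic variance
\cite{Zhang}. The step that we have not found in earlier work is to
use this integral, with a growing horizon $T$, as a monotone quantity
for the discrete recursion, and to read off from it everything that
the CLT requires.

The other ingredients are borrowed. The decomposition along the Perron
eigenvector is that of \cite{ACG}. For synchronization we combine the
supermartingale argument of Robbins and Siegmund \cite{RS}, also used
in \cite{ACG}, with the weighted variance that serves as a Lyapunov
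function in consensus theory (see \cite{NL}). The only results used
without proof are the Perron--Frobenius theorem, the (super)martingale
convergence theorems and L\'evy's continuity theorem.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:main}
states the results, which include all six theorems of
\cite[Section~3]{ACG}. They are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:variants} discusses two of the hypotheses, and the
appendix gives the criterion for stable convergence that we use.

\section{The Model}\label{sec:model}

Vectors are columns, $\one=(1,\dots,1)^\top$, and $\top$ denotes
transposition without conjugation. We write $\|\cdot\|$ for the
Euclidean norm and for the associated operator norm. The letter $C$
stands for a positive constant, which may change from line to line but
never depends on the time indices $k,m,n$.

Let $W=[w_{j,k}]$ be an $N\times N$ matrix with non-negative entries
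and $W^\top\one=\one$, where $w_{j,k}$ measures the influence of $j$ on
$k$. Let $\bZ_0$ be a random vector in $[0,1]^N$ and let $r_n\in[0,1)$
be constants. Given $\cF_n=\sigma(\bZ_0,\bX_1,\dots,\bX_n)$, the
components of $\bX_{n+1}\in\{0,1\}^N$ are independent, and
\begin{equation}\label{eq:model}
E[\bX_{n+1}\mid\cF_n]=W^\top\bZ_n,\qquad
\bZ_{n+1}=(1-r_n)\bZ_n+r_n\bX_{n+1}.
\end{equation}
The standing assumptions are those of \cite{ACG}.

\begin{ass}
$W$ is irreducible.
\end{ass}

\begin{ass}
$n^\gamma r_n\to c$ for some $c>0$ and $1/2<\gamma\le1$.
\end{ass}

\begin{ass}\label{ass:diag}
$W$ is diagonalizable over $\mathbb{C}$.
\end{ass}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $W$, with left
eigenvectors $\bu_j$ and right eigenvectors $\bv_j$ such that
$\bu_h^\top\bv_j=\delta_{h,j}$. Thus $\sum_j\bv_j\bu_j^\top=I$. By the
Perron--Frobenius theorem we can take $\lambda_1=1$ and
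$\bu_1=N^{-1/2}\one$; then $\re\lambda_j<1$ for $j\ge2$, and
$\bpi:=N^{-1/2}\bv_1$ satisfies
\[
W\bpi=\bpi,\qquad \one^\top\bpi=1,\qquad \pi_j>0\quad\text{for all }j.
\]
Let $U$ be the matrix with columns $\bu_2,\dots,\bu_N$. The CLTs
concern three cases:
\begin{itemize}
\item[(a)] $1/2<\gamma<1$;
\item[(b)] $\gamma=1$ and $\max_{j\ge2}\re\lambda_j<1-(2c)^{-1}$;
\item[(c)] $\gamma=1$, $\max_{j\ge2}\re\lambda_j=1-(2c)^{-1}$ and
$nr_n-c=o(1/\ln n)$.
\end{itemize}
In case (c), \cite{ACG} makes the stronger assumption $nr_n-c=O(1/n)$.

\section{Main results}\label{sec:main}

We begin with the first-order behavior, for which no restriction to the
cases (a)--(c) is needed.

\begin{theo}[Synchronization]\label{th:sync}
There is a $[0,1]$-valued random variable $Z_\infty$ such that
$\bZ_n\to Z_\infty\one$ almost surely.
\end{theo}

To describe the fluctuations, set
\[
\Gamma:=Z_\infty(1-Z_\infty),\qquad
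\widetilde\sigma^2:=\frac{c^2\|\bv_1\|^2}{N(2\gamma-1)},\qquad
\widetilde\Sigma:=\widetilde\sigma^2\one\one^\top,\qquad
\widehat\Sigma:=U\widehat SU^\top,
\]
where $[\widehat S]_{h,j}:=\kappa_{h,j}\,\bv_h^\top\bv_j$ for
$2\le h,j\le N$ and
\[
\kappa_{h,j}:=
\begin{cases}
c/(2-\lambda_h-\lambda_j)&\text{in case (a)},\\
c^2/(2c-c(\lambda_h+\lambda_j)-1)&\text{in case (b)},\\
c^2&\text{in case (c), if }\lambda_h+\lambda_j=2-c^{-1},\\
0&\text{in case (c), otherwise.}
\end{cases}
\]
Let $\ell_n:=1$ in cases (a) and (b), let $\ell_n:=\ln n$ in case (c),
and put $t_n:=(n^\gamma/\ell_n)^{1/2}$.

\begin{theo}[CLT for convergence]\label{th:conv}
In the cases {\rm(a), (b), (c)} respectively, we have stably
\begin{itemize}
\item[(a)] $n^{\gamma-1/2}(\bZ_n-Z_\infty\one)\longrightarrow
\cN(0,\Gamma\widetilde\Sigma)$;
\item[(b)] $\sqrt n\,(\bZ_n-Z_\infty\one)\longrightarrow
\cN(0,\Gamma(\widetilde\Sigma+\widehat\Sigma))$;
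\item[(c)] $\sqrt{n/\ln n}\,(\bZ_n-Z_\infty\one)\longrightarrow
\cN(0,\Gamma\widehat\Sigma)$.
\end{itemize}
\end{theo}

\begin{theo}[CLT for synchronization]\label{th:diff}
In each of the three cases, for $j\ne k$,
\[
t_n(Z_{n,j}-Z_{n,k})\longrightarrow\cN(0,\Gamma\Sigma_{j,k})
\quad\text{stably},
\]
where $\Sigma_{j,k}:=[\widehat\Sigma]_{j,j}+[\widehat\Sigma]_{k,k}
-2[\widehat\Sigma]_{j,k}$.
\end{theo}

The remaining statements tell when these limits are non-degenerate. Let
$J:=\{2,\dots,N\}$ in cases (a) and (b), and
$J:=\{h:\re\lambda_h=1-(2c)^{-1}\}$ in case (c).

\begin{theo}\label{th:rank}
The matrix $\widehat\Sigma$ is real and positive semi-definite. Its
kernel in $\mathbb{C}^N$ is spanned by $\{\bv_h:h\notin J\}$, so its
rank is the cardinality of $J$. In cases {\rm(a)} and {\rm(b)},
$\Sigma_{j,k}>0$ for all $j\ne k$. In case {\rm(c)},
$[\widehat\Sigma]_{j,j}>0$ if $[\bu_h]_j\ne0$ for some $h\in J$, and
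$\Sigma_{j,k}>0$ if $[\bu_h]_j\ne[\bu_h]_k$ for some $h\in J$.
\end{theo}

\begin{theo}\label{th:atoms}
The law of $Z_\infty$ has no atom in $(0,1)$.
\end{theo}

\begin{theo}\label{th:inside}
If $P(\bZ_0\in\{\mathbf{0},\one\})<1$, then $P(0<Z_\infty<1)>0$.
\end{theo}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary relations and basic idea}

The vectors $\dM_{n+1}:=\bX_{n+1}-W^\top\bZ_n$ are martingale
differences of norm at most $\sqrt N$, and \eqref{eq:model} reads
\begin{equation}\label{eq:rec}
\bZ_{n+1}=\big(I-r_n(I-W^\top)\big)\bZ_n+r_n\dM_{n+1}.
\end{equation}
Hence $\widetilde Z_n:=\bpi^\top\bZ_n$ is a martingale with values in
$[0,1]$. We define $Z_\infty$ as its limit and put
$\Gamma_n:=\widetilde Z_n(1-\widetilde Z_n)$. Then
\begin{equation}\label{eq:tail}
Z_\infty-\widetilde Z_n=\sum_{k\ge n}r_k\bpi^\top\dM_{k+1},
\end{equation}
and, since $r_k\sim ck^{-\gamma}$,
\begin{equation}\label{eq:tailweights}
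n^{2\gamma-1}\sum_{k\ge n}r_k^2\|\bpi\|^2\to\widetilde\sigma^2,
\qquad n^{\gamma-1/2}\sup_{k\ge n}r_k\to0.
\end{equation}
Let $\widehat\bZ_n:=\bZ_n-\widetilde Z_n\one$. The subspace
$\cH:=\{\bx\in\R^N:\one^\top\bx=0\}$ is invariant under $W$, and for
$\by\in\R^N$ we have
\[
\by^\top\widehat\bZ_n=\widehat\by^\top\bZ_n,\qquad\text{where}\quad
\widehat\by:=\by-(\one^\top\by)\bpi
=\sum_{j\ge2}(\bu_j^\top\by)\bv_j\in\cH.
\]

By \eqref{eq:rec} and \eqref{eq:tail}, a linear function of
$(\widetilde Z_n-Z_\infty,\widehat\bZ_n)$ equals an initial term plus a
sum $\sum_k\ba_k^\top\dM_{k+1}$ with deterministic weights.
Lemma~\ref{lem:gauss} shows that such a sum is nearly Gaussian when the
weights are small. Lemma~\ref{lem:energy} controls the weights and the
initial term without computing them.

\subsection{Proof of Theorem \ref{th:sync} (Synchronization)}

Put $R_n:=\sum_j\pi_jZ_{n,j}^2$ and
\[
D_n:=\sum_{j,k}w_{k,j}\pi_j(Z_{n,j}-Z_{n,k})^2
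=2\sum_j\pi_jZ_{n,j}\big(Z_{n,j}-[W^\top\bZ_n]_j\big),
\]
where the equality uses $W^\top\one=\one$ and $W\bpi=\bpi$. Squaring
$Z_{n+1,j}=Z_{n,j}+r_n(X_{n+1,j}-Z_{n,j})$ gives
\[
E[R_{n+1}\mid\cF_n]\le R_n-r_nD_n+r_n^2.
\]
So $R_n+\sum_{k<n}r_kD_k+\sum_{k\ge n}r_k^2$ is a non-negative
supermartingale and has a finite limit almost surely. Consequently,
almost surely, $\sum_nr_nD_n<\infty$, the sequence $R_n$ converges, and
so does
\[
R_n-\widetilde Z_n^2=\sum_j\pi_j(Z_{n,j}-\widetilde Z_n)^2.
\]
Since $\sum_nr_n=\infty$, we have $D_n\to0$ along a (random)
subsequence. Along it, $Z_{n,j}-Z_{n,k}\to0$ whenever $w_{k,j}>0$, and
hence for all $j,k$ by irreducibility. The limit of
$R_n-\widetilde Z_n^2$ is therefore zero, which proves the theorem.
\qed

\subsection{A Gaussian estimate for weighted sums}

\begin{lem}\label{lem:gauss}
There are numbers $\eta_m\to0$ and a constant $C=C(N)$ such that, for
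every $m$ and all deterministic vectors $\ba_k\in\R^N$ with
$\nu:=\sum_{k\ge m}\|\ba_k\|^2<\infty$,
\[
E\Big|E\Big[\exp\Big(i\sum_{k\ge m}\ba_k^\top\dM_{k+1}\Big)
\,\Big|\,\cF_m\Big]-e^{-\Gamma_m\nu/2}\Big|
\le\nu\Big(\eta_m+C\sup_{k\ge m}\|\ba_k\|\Big).
\]
\end{lem}

\begin{proof}
The covariance matrix $\Lambda_k$ of $\dM_{k+1}$ given $\cF_k$ is
diagonal, with entries $p_j(1-p_j)$, where $p_j=[W^\top\bZ_k]_j$. By
Theorem~\ref{th:sync} and bounded convergence,
\[
\eta_m:=\sup_{k\ge m}E\|\Lambda_k-\Gamma_mI\|\to0.
\]
The bounds $|e^{it}-1-it+t^2/2|\le|t|^3$ for $t\in\R$ and
$|e^{-t}-1+t|\le t^{3/2}$ for $t\ge0$ give
\begin{equation}\label{eq:taylor}
\Big|E\big[e^{i\ba_k^\top\dM_{k+1}}\mid\cF_k\big]
-e^{-\Gamma_m\|\ba_k\|^2/2}\Big|
\le\|\ba_k\|^2\big(\|\Lambda_k-\Gamma_mI\|+C\|\ba_k\|\big).
\end{equation}
For $k\ge m$ let
\[
\Phi_k:=\exp\Big(i\sum_{m\le l<k}\ba_l^\top\dM_{l+1}
-\frac{\Gamma_m}2\sum_{l\ge k}\|\ba_l\|^2\Big).
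\]
The increment $\Phi_{k+1}-\Phi_k$ equals
$e^{i\ba_k^\top\dM_{k+1}}-e^{-\Gamma_m\|\ba_k\|^2/2}$ times an
$\cF_k$-measurable factor of modulus at most one. So, by
\eqref{eq:taylor},
\[
E\big|E[\Phi_{k+1}-\Phi_k\mid\cF_m]\big|
\le\|\ba_k\|^2(\eta_m+C\|\ba_k\|).
\]
Now sum over $k\ge m$. We have $\Phi_m=e^{-\Gamma_m\nu/2}$, and
$\Phi_k$ tends in $L^1$ to $\exp(i\sum_{l\ge m}\ba_l^\top\dM_{l+1})$
because this series converges in $L^2$.
\end{proof}

\subsection{A monotone quadratic form}\label{sub:form}

Suppose that one of (a)--(c) holds. Let $\theta:=0$ if $\gamma<1$ and
$\theta:=1/2$ if $\gamma=1$. Define
\[
L:=c(I-W)-\theta I,\qquad
Q_T(\bx):=c^2\int_0^T\|e^{-sL}\bx\|^2\,ds\quad(\bx\in\cH),
\]
and set $\tau_k:=k^{-\gamma}$, $T_n:=\tau_1+\dots+\tau_{n-1}$ and
$q_n:=Q_{T_n}$.

We have $L\bv_j=\mu_j\bv_j$ with $\mu_j:=c(1-\lambda_j)-\theta$. Since
$e^{-sL}\widehat\by$ is a real vector for $\by\in\R^N$,
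\begin{equation}\label{eq:limit}
\frac{q_n(\widehat\by)}{\ell_n}
=\sum_{h,j\ge2}(\bu_h^\top\by)(\bu_j^\top\by)(\bv_h^\top\bv_j)\,
\frac{c^2}{\ell_n}\int_0^{T_n}e^{-s(\mu_h+\mu_j)}ds
\longrightarrow\by^\top\widehat\Sigma\by.
\end{equation}
Indeed, in cases (a) and (b) we have $\re(\mu_h+\mu_j)>0$, and the
integral tends to $1/(\mu_h+\mu_j)=\kappa_{h,j}/c^2$. In case (c) we
have $\re(\mu_h+\mu_j)\ge0$, so the integral is bounded unless
$\mu_h+\mu_j=0$, when it equals $T_n\sim\ln n$. Moreover,
\begin{equation}\label{eq:bounds}
C^{-1}\|\bx\|^2\le q_n(\bx)\le C\ell_n\|\bx\|^2
\qquad(\bx\in\cH,\ n\ge2).
\end{equation}
The lower bound holds because $q_n\ge Q_1$ and $Q_1$ is positive
definite. The upper bound holds because $\widehat\bx=\bx$ and the
coefficients in \eqref{eq:limit} are bounded in $n$.

Next we rescale \eqref{eq:rec}. With
\[
B_k:=(1+1/k)^{\gamma/2}\big(I-r_k(I-W)\big),\qquad
\rho_k:=(k+1)^{\gamma/2}r_k,
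\]
it becomes
\[
(k+1)^{\gamma/2}\bx^\top\bZ_{k+1}
=k^{\gamma/2}(B_k\bx)^\top\bZ_k+\rho_k\bx^\top\dM_{k+1}.
\]
Fix $\by\in\R^N$ and define vectors of $\cH$ backwards from time $n$ by
\[
\bx_{n,n}:=\ell_n^{-1/2}\,\widehat\by,\qquad
\bx_{n,k}:=B_k\bx_{n,k+1},\qquad
\ba_{n,k}:=\rho_k\bx_{n,k+1}\qquad(2\le k<n).
\]
Then, for $2\le m<n$,
\begin{equation}\label{eq:head}
t_n\by^\top\widehat\bZ_n=m^{\gamma/2}\bx_{n,m}^\top\bZ_m
+\sum_{k=m}^{n-1}\ba_{n,k}^\top\dM_{k+1}.
\end{equation}

\begin{lem}\label{lem:energy}
There are an integer $m_0$ and numbers $\varepsilon_m\to0$ such that,
for every $m\ge m_0$:
\begin{itemize}
\item[(i)] $\|\ba_{n,k}\|\le Cm^{-\gamma/2}$ whenever $m\le k<n$;
\item[(ii)] $\lim_n\bx_{n,m}=\mathbf{0}$;
\item[(iii)] $\limsup_n\big|\sum_{k=m}^{n-1}\|\ba_{n,k}\|^2
-\by^\top\widehat\Sigma\by\big|\le C\varepsilon_m$.
\end{itemize}
\end{lem}

\begin{proof}
In all three cases, each of $r_k-c\tau_k$,
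$(1+1/k)^{\gamma/2}-1-\theta\tau_k$ and $\tau_k^2$ is
$o(\tau_k/\ell_k)$. Hence
\[
\|B_k-e^{-\tau_kL}\|=o(\tau_k/\ell_k),\qquad \rho_k^2\sim c^2\tau_k.
\]
Splitting the integral at $s=\tau_k$ gives the exact identity
\[
q_{k+1}(\bx)-q_k(e^{-\tau_kL}\bx)=Q_{\tau_k}(\bx),
\]
whose right side is $(1+o(1))c^2\tau_k\|\bx\|^2$. By \eqref{eq:bounds}
and the Cauchy--Schwarz inequality,
$|q_k(\bx')-q_k(\bx'')|\le C\ell_k\|\bx'-\bx''\|\,\|\bx'+\bx''\|$ on
$\cH$. So replacing $e^{-\tau_kL}$ by $B_k$ costs
$o(\tau_k)\|\bx\|^2$, and we obtain the key relation
\begin{equation}\label{eq:key}
q_{k+1}(\bx)-q_k(B_k\bx)=(1+o(1))\,\rho_k^2\|\bx\|^2,
\quad\text{uniformly in }\bx\in\cH.
\end{equation}

Choose $m_0\ge2$ and numbers $\varepsilon_m\le1/2$ tending to zero such
that this $o(1)$ has modulus at most $\varepsilon_m$ for
$k\ge m\ge m_0$. Put $g_{n,k}:=q_k(\bx_{n,k})$. Then
$g_{n,n}\to\by^\top\widehat\Sigma\by$ by \eqref{eq:limit}, and
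\eqref{eq:key} with $\bx=\bx_{n,k+1}$ gives
\begin{equation}\label{eq:step}
\big|g_{n,k+1}-g_{n,k}-\|\ba_{n,k}\|^2\big|
\le\varepsilon_m\|\ba_{n,k}\|^2\qquad(m\le k<n).
\end{equation}
In particular,
\[
0\le g_{n,m}\le\dots\le g_{n,n}\le C,\qquad
\sum_{k=m}^{n-1}\|\ba_{n,k}\|^2\le2g_{n,n}\le C.
\]
Applying \eqref{eq:bounds} to $q_{k+1}(\bx_{n,k+1})$ and using this
monotonicity, we get
\[
\frac{\rho_k^2}{C\ell_{k+1}}\,g_{n,m}\le\|\ba_{n,k}\|^2
\le C\rho_k^2\,g_{n,n}.
\]
The right inequality gives (i). Summing the left one gives
$g_{n,m}\sum_{k=m}^{n-1}\rho_k^2/\ell_{k+1}\le C$. This sum diverges as
$n\to\infty$, because $\sum_k1/(k\ln k)=\infty$. Thus $g_{n,m}\to0$,
and (ii) follows from \eqref{eq:bounds}. Finally, summing
\eqref{eq:step} gives
\[
\Big|g_{n,n}-g_{n,m}-\sum_{k=m}^{n-1}\|\ba_{n,k}\|^2\Big|
\le C\varepsilon_m,
\]
and (iii) follows on letting $n\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:conv} and \ref{th:diff}
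(CLTs for $\bZ_n$)}

We prove that, in all three cases,
\begin{equation}\label{eq:joint}
\begin{pmatrix}n^{\gamma-1/2}(\widetilde Z_n-Z_\infty)\\
t_n\widehat\bZ_n\end{pmatrix}
\longrightarrow
\cN\left(0,\ \Gamma\begin{pmatrix}\widetilde\sigma^2&0\\
0&\widehat\Sigma\end{pmatrix}\right)\quad\text{stably}.
\end{equation}
Fix $b\in\R$ and $\by\in\R^N$, and set
\[
\zeta_n:=b\,n^{\gamma-1/2}(\widetilde Z_n-Z_\infty)
+t_n\by^\top\widehat\bZ_n,\qquad
\sigma^2:=b^2\widetilde\sigma^2+\by^\top\widehat\Sigma\by.
\]
Extend the weights of Subsection~\ref{sub:form} by
$\ba_{n,k}:=-b\,n^{\gamma-1/2}r_k\bpi$ for $k\ge n$. By \eqref{eq:tail}
and \eqref{eq:head}, for $n>m\ge m_0$,
\[
\zeta_n=m^{\gamma/2}\bx_{n,m}^\top\bZ_m
+\sum_{k\ge m}\ba_{n,k}^\top\dM_{k+1}.
\]
Keep $m$ fixed and let $n\to\infty$. The first term tends to zero
uniformly, by Lemma~\ref{lem:energy}(ii). By parts (i) and (iii) of
that lemma and by \eqref{eq:tailweights},
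\[
\limsup_n\sup_{k\ge m}\|\ba_{n,k}\|\le Cm^{-\gamma/2},\qquad
\limsup_n\Big|\sum_{k\ge m}\|\ba_{n,k}\|^2-\sigma^2\Big|
\le C\varepsilon_m.
\]
Lemma~\ref{lem:gauss} therefore yields
\[
\limsup_nE\big|E[e^{i\zeta_n}\mid\cF_m]-e^{-\Gamma\sigma^2/2}\big|
\le C\big(\eta_m+m^{-\gamma/2}+\varepsilon_m+E|\Gamma_m-\Gamma|\big).
\]
The right side tends to zero as $m\to\infty$, so \eqref{eq:joint}
follows from Lemma~\ref{lem:stable}.

Now write
$\bZ_n-Z_\infty\one=(\widetilde Z_n-Z_\infty)\one+\widehat\bZ_n$. In
case (a) we have $n^{\gamma-1/2}=o(t_n)$, and only the first term
contributes to the limit. In case (b) both rates equal $\sqrt n$, and
the covariances add. In case (c) we have $t_n=o(\sqrt n)$, and only the
second term contributes. This proves Theorem~\ref{th:conv}.
Theorem~\ref{th:diff} follows from \eqref{eq:joint} because
$Z_{n,j}-Z_{n,k}=\widehat Z_{n,j}-\widehat Z_{n,k}$. \qed

\subsection{Proofs of Theorems \ref{th:rank}, \ref{th:atoms} and
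\ref{th:inside} (Non-degeneracy)}

\begin{proof}[Proof of Theorem \ref{th:rank}]
The matrix $\widehat\Sigma$ is symmetric, and by \eqref{eq:limit} its
quadratic form is real and non-negative on $\R^N$. So it is real and
positive semi-definite. Its definition gives
$\widehat\Sigma\bv_h=\mathbf{0}$ for $h\notin J$. The kernel of a real
matrix is spanned by real vectors, so for the reverse inclusion it
suffices to show that $\by\in\R^N$ and $\by^\top\widehat\Sigma\by=0$
imply $\bu_h^\top\by=0$ for all $h\in J$.

In cases (a) and (b) this follows from
$\by^\top\widehat\Sigma\by\ge Q_1(\widehat\by)$. In case (c),
$\kappa_{h,j}\ne0$ exactly when $h\in J$ and
$\lambda_j=\overline{\lambda_h}$. The spectral projections
$P_\lambda:=\sum_{h:\lambda_h=\lambda}\bv_h\bu_h^\top$ of the real
matrix $W$ satisfy $P_{\overline\lambda}=\overline{P_\lambda}$. Hence
\[
\by^\top\widehat\Sigma\by
=c^2\sum_{\lambda\in\{\lambda_h:\,h\in J\}}\|P_\lambda\by\|^2,
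\]
and the implication follows again. For the last assertions, take for
$\by$ a coordinate vector $\mathbf{e}_j$ or a difference
$\mathbf{e}_j-\mathbf{e}_k$, and note that the latter is not a multiple
of $\bv_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:atoms}]
As in \cite{CDLM,ACG}, we use the conditional form of the CLT. By
\eqref{eq:tail}, \eqref{eq:tailweights} and Lemma~\ref{lem:gauss} with
$m=n$,
\[
\varphi_n:=E\big[\exp\big(in^{\gamma-1/2}(Z_\infty-\widetilde Z_n)\big)
\mid\cF_n\big]\longrightarrow e^{-\Gamma\widetilde\sigma^2/2}
\quad\text{in }L^1.
\]
For fixed $z$, the triangle inequality gives
$|\varphi_n|\ge2P(Z_\infty=z\mid\cF_n)-1$, and the right side tends to
$1$ almost surely on $\{Z_\infty=z\}$. So $\Gamma=0$ almost surely on
this event, which is therefore null if $0<z<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inside}]
Given $\cF_n$, the variable $\bpi^\top\bX_{n+1}\in[0,1]$ has mean
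$\widetilde Z_n$, hence variance at most $\Gamma_n$. Thus
$E[\Gamma_{n+1}]\ge(1-r_n^2)E[\Gamma_n]$, an inequality also found in
\cite{ACG}. Iterating it gives
$E[\Gamma]\ge E[\Gamma_0]\prod_n(1-r_n^2)$. The product is positive
because $r_n<1$ and $\sum_nr_n^2<\infty$, and $E[\Gamma_0]>0$ by the
hypothesis and the positivity of $\bpi$.
\end{proof}

\section{Variants}\label{sec:variants}

\subsection{The case of a non-diagonalizable matrix}

Assumption~\ref{ass:diag} plays no role in Theorems~\ref{th:sync},
\ref{th:atoms} and \ref{th:inside}. In the CLTs it serves only to
obtain the limit in \eqref{eq:limit} and the upper bound in
\eqref{eq:bounds}. In cases (a) and (b) the restriction of $L$ to $\cH$
has eigenvalues with positive real part, so $e^{-sL}$ decays
exponentially on $\cH$ whether or not $W$ is diagonalizable. In these
cases Theorems~\ref{th:conv} and \ref{th:diff} thus hold without
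Assumption~\ref{ass:diag}, by the same proof, once $\widehat\Sigma$ is
defined as the symmetric matrix with
$\by^\top\widehat\Sigma\by=Q_\infty(\widehat\by)$. In case (c), Jordan
blocks on the critical line change the rate; see \cite{Zhang,YJHB}.

\subsection{The case of a logarithmic perturbation of $r_n$}

In case (c), $o(1/\ln n)$ cannot be replaced by $O(1/\ln n)$. Take
$N\ge2$, $W=N^{-1}\one\one^\top$, $c=1/2$ and
$r_k=(c/k)(1+1/\ln k)$ for large $k$. On $\cH$ we have $L=0$, so that
\[
q_k(\bx)=c^2T_k\|\bx\|^2,\qquad
B_k\bx=\Big(1-\frac1{2k\ln k}+O(k^{-2})\Big)\bx.
\]
The left side of \eqref{eq:key} is now $(2+o(1))\rho_k^2\|\bx\|^2$.
Hence \eqref{eq:key} holds for the forms $q_k/2$, and the proof gives
\eqref{eq:joint} with $\widehat\Sigma/2$ in place of
$\widehat\Sigma\ne0$.

\appendix

\section{Stable convergence}

Let $\Sigma$ be a random positive semi-definite $d\times d$ matrix.
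Random vectors $\bY_n$ in $\R^d$ converge {\em stably} to
$\cN(0,\Sigma)$ if, for every event $A$ with $P(A)>0$, the law of
$\bY_n$ under $P(\,\cdot\mid A)$ converges weakly to the mixture
$E[\cN(0,\Sigma)\mid A]$. This convergence passes to linear images, and
it is unaffected by adding terms that tend to zero in probability.

\begin{lem}\label{lem:stable}
Let $\bY_n$ and $\Sigma$ be measurable with respect to
$\cF_\infty:=\bigvee_m\cF_m$. Suppose that, for every $\by\in\R^d$,
\[
\lim_m\limsup_nE\big|E[e^{i\by^\top\bY_n}\mid\cF_m]
-e^{-\by^\top\Sigma\by/2}\big|=0.
\]
Then $\bY_n\to\cN(0,\Sigma)$ stably.
\end{lem}

\begin{proof}
Fix an event $A$ with $P(A)>0$. Put $H_m:=P(A\mid\cF_m)$ for
$m\le\infty$ and $\psi:=e^{-\by^\top\Sigma\by/2}$. Then
\begin{align*}
\big|E[1_A(e^{i\by^\top\bY_n}-\psi)]\big|
&=\big|E[H_\infty(e^{i\by^\top\bY_n}-\psi)]\big|\\
&\le2E|H_\infty-H_m|
+E\big|E[e^{i\by^\top\bY_n}\mid\cF_m]-\psi\big|.
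\end{align*}
Let $n\to\infty$ and then $m\to\infty$. Since $H_m\to H_\infty$ in
$L^1$, the left side tends to zero. L\'evy's continuity theorem under
$P(\,\cdot\mid A)$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} G.~Aletti, I.~Crimaldi and A.~Ghiglietti.
Synchronization of reinforced stochastic processes with a network-based
interaction. {\em Ann. Appl. Probab.} 27 (2017), 3787--3844.
arXiv:1607.08514.

\bibitem{ACG-means} G.~Aletti, I.~Crimaldi and A.~Ghiglietti. Networks
of reinforced stochastic processes: asymptotics for the empirical
means. {\em Bernoulli} 25 (2019), 3339--3378.

\bibitem{ACG-first} G.~Aletti, I.~Crimaldi and A.~Ghiglietti. Networks
of reinforced stochastic processes: a complete description of the
first-order asymptotics. arXiv:2206.07514.

\bibitem{CDLM} I.~Crimaldi, P.~Dai Pra, P.-Y.~Louis and I.~G.~Minelli.
Synchronization and functional central limit theorems for interacting
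reinforced random walks. {\em Stochastic Process. Appl.} 129 (2019),
70--101. arXiv:1602.06217.

\bibitem{CDM} I.~Crimaldi, P.~Dai Pra and I.~G.~Minelli. Fluctuation
theorems for synchronization of interacting P\'olya's urns.
{\em Stochastic Process. Appl.} 126 (2016), 930--947.

\bibitem{DLM} P.~Dai Pra, P.-Y.~Louis and I.~G.~Minelli.
Synchronization via interacting reinforcement. {\em J. Appl. Probab.}
51 (2014), 556--568.

\bibitem{Fabian} V.~Fabian. On asymptotic normality in stochastic
approximation. {\em Ann. Math. Statist.} 39 (1968), 1327--1332.

\bibitem{Fort} G.~Fort. Central limit theorems for stochastic
approximation with controlled Markov chain dynamics.
{\em ESAIM Probab. Stat.} 19 (2015), 60--80. arXiv:1309.3116.

\bibitem{HH} P.~Hall and C.~C.~Heyde. {\em Martingale Limit Theory and
Its Application}. Academic Press, 1980.

\bibitem{NL} A.~Nedi\'c and J.~Liu. Lyapunov approach to consensus
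problems. arXiv:1407.7585.

\bibitem{Renlund} H.~Renlund. Limit theorems for stochastic
approximation algorithms. arXiv:1102.4741.

\bibitem{RS} H.~Robbins and D.~Siegmund. A convergence theorem for non
negative almost supermartingales and some applications. In
{\em Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\bibitem{YJHB} L.~Yang, D.~Jiang, J.~Hu and Z.~Bai. Asymptotics for
reinforced stochastic processes on hierarchical networks.
arXiv:2511.04562.

\bibitem{Zhang} L.-X.~Zhang. Central limit theorems of a recursive
stochastic algorithm with applications to adaptive designs.
{\em Ann. Appl. Probab.} 26 (2016), 3630--3658. arXiv:1602.05708.

\end{thebibliography}

\end{document}
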